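\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,hyperref}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cm}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Overcrowding and undercrowding of Gaussian zeros]{Sharp estimates for overcrowding and undercrowding of zeros of stationary Gaussian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two rare events for the number $N(T)$ of zeros of a stationary Gaussian process on $[0,T]$: the overcrowding $N(T)\ge T+m$ when the spectrum lies in $[-\pi,\pi]$, and the undercrowding $N(T)\le T-m$ when the spectrum avoids $(-\pi,\pi)$. Feldheim, Feldheim and Priya asked for tight bounds on the first probability when $m=T^\beta$, and whether their bound on the second one survives for unbounded spectra. We show that for $\log^2T\le m\le T$ both probabilities are at most $\exp(-cm^2/\log\frac{2T}{m})$, with an absolute constant $c$ and no other assumptions on the process, and that this is best possible. If the spectral measure is not singular, the bound improves to $\exp(-cm^2)$. If it has a compactly supported density with power behaviour at the edge, we find the order of the logarithm of both probabilities for all $0\le m\le T$. For the sinc kernel this order is $T+m^2$. The proofs are based on Kulikov's idea of distributing the discrepancy over the scales of a Whitney decomposition.
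\end{abstract}
\maketitle
\pagestyle{plain}

\section{Introduction and main results}
\subsection{Zeros of stationary Gaussian processes}
Let $F\not\equiv0$ be a real centred stationary Gaussian process on $\R$ with continuous paths. Its spectral measure is the finite symmetric measure $\mu$ for which
$$\E F(x)F(0)=\int_\R e^{i\lambda x}d\mu(\lambda).$$
We denote by $N(T)$ the number of zeros of $F$ in $[0,T]$.

The location of the spectrum puts deterministic restrictions on the zeros. A function of moderate growth with spectrum in $[-A,A]$ has zeros of density at most $A/\pi$. If it is real and its spectrum avoids $(-A,A)$, then the density is at least $A/\pi$, by the Sturm--Hurwitz theorem and its extension due to Eremenko and Novikov \cite{EN}. After a linear change of variables $A=\pi$, so we have two cases, each with its own discrepancy $D(T)$:
\begin{align*}
&\text{(O)}\quad \supp\mu\subset[-\pi,\pi], && D(T)=N(T)-T,\\
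&\text{(U)}\quad \mu((-\pi,\pi))=0, && D(T)=T-N(T).
\end{align*}
We will estimate the probability of the event $D(T)\ge m$, on which the restriction is violated by $m$ zeros.

For sufficiently regular $\mu$, Basu, Dembo, Feldheim and Zeitouni \cite{BDFZ} proved that linear deviations of $N(T)$ from its mean are exponentially unlikely. Priya \cite{Pri} showed that if $\mu$ is compactly supported and its absolutely continuous part $\mu_{ac}$ is non-zero, then for a large enough $C$
\begin{equation}\label{priya}
-\log\Pp(N(T)\ge n)\asymp n^2\log(n/T),\qquad n\ge CT,\ T\ge1.
\end{equation}
N. Feldheim, O. Feldheim and Priya then found that exponential decay turns into Gaussian decay exactly at the critical density.
\begin{theorem}[{\cite[Theorems 1 and 2]{FFP}}]\label{FFP}
Assume {\rm (O)} or {\rm (U)}. Let $\mu$ be compactly supported with $\pi\in\supp\mu$ and $\mu_{ac}\ne0$. Then for large $T$
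$$\Pp(D(T)\ge\eps T)\le\exp\left(-c\Big(\frac{\eps}{\log\eps}\Big)^4T^2\right),\qquad \frac{C\log T}{\sqrt T}\le\eps\le c,$$
while $\Pp(D(T)\ge-\eps T)\ge e^{-C_\eps T}$ for every fixed $\eps>0$.
\end{theorem}
For $m=T^\beta$ this gives $\exp(-T^{4\beta-2-o(1)})$ if $\beta>\frac12$, and nothing for smaller $\beta$. Problem 1 of \cite{FFP} asks for tight upper and lower bounds on $\Pp(D(T)\ge T^\beta)$, $0\le\beta\le1$, in the case (O). Problem 2 asks to remove the compactness of the support in the case (U). For unbounded spectra we are aware of such a bound only for the extreme value $m=T$, where it is due to Feldheim, Feldheim, Jaye, Nazarov and Nitzan.
\begin{theorem}[{\cite[Theorem 1 and Corollary 1]{FFJNN}}]\label{gap}
In the case {\rm (U)} we have $\Pp(F\ge0\text{ on }[0,T])\le e^{-cT^2}$ with an absolute $c>0$. If $\mu$ is compactly supported and $\mu_{ac}\ne0$, then this probability is at least $e^{-CT^2}$ for large $T$.
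\end{theorem}

\subsection{Main results}
Our first theorem is as general as Theorem \ref{gap}, but it covers both cases and almost all values of $m$. The second one says that its logarithm can not be removed.
\begin{theorem}\label{universal}
There are absolute constants $c,T_0>0$ such that for every process satisfying {\rm (O)} or {\rm (U)}, all $T\ge T_0$ and all $\log^2T\le m\le T$ we have
$$\Pp(D(T)\ge m)\le\exp\left(-c\frac{m^2}{\log(2T/m)}\right).$$
\end{theorem}
\begin{theorem}\label{sharp}
There are absolute constants $C,T_0$ such that for all $T\ge T_0$ and $\log^2T\le m\le T$, in each of the cases {\rm (O)} and {\rm (U)}, there is a process, depending on $T$ and $m$, with
$$\Pp(D(T)\ge m)\ge\exp\left(-C\frac{m^2}{\log(2T/m)}\right).$$
\end{theorem}
For a fixed process with $\mu_{ac}\neq0$ the logarithm disappears.
\begin{theorem}\label{ac}
Assume {\rm (O)} or {\rm (U)}, and let $\mu_{ac}\ne0$. There are $c,T_0>0$ depending on $\mu$ such that for all $T\ge T_0$ and $\log^2T\le m\le T$ we have
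$$\Pp(D(T)\ge m)\le e^{-cm^2}.$$
\end{theorem}
This solves Problem 2 of \cite{FFP} and replaces $(\eps/\log\eps)^4$ by $\eps^2$ in Theorem \ref{FFP}. The answer to Problem 1 turns out to depend on the behaviour of $\mu$ at the edge of the spectrum. For $\gamma>0$ put
$$\Psi_\gamma(T)=\begin{cases}T^\gamma\log T,&\gamma<1,\\ T,&\gamma=1,\\ T\log T,&\gamma>1.\end{cases}$$
\begin{theorem}\label{edge}
Assume {\rm (O)} or {\rm (U)}. Let $\mu$ have a compactly supported density $w$ such that $w(\lambda)\le C\big||\lambda|-\pi\big|^{\gamma-1}$ everywhere and $w(\lambda)\ge c|\lambda-\pi|^{\gamma-1}$ in a one-sided neighbourhood of $\pi$. Then for large $T$, uniformly in $0\le m\le T$,
$$-\log\Pp(D(T)\ge m)\asymp m^2+\Psi_\gamma(T).$$
\end{theorem}
Thus the bound $\exp(-cT^{2\beta})$ holds in the whole class considered in \cite{FFP}, and for each $0<\beta\le1$ it is attained in this class. For measures with a power edge we get matching bounds for all $0\le\beta\le1$. For example, the covariance $\frac{\sin\pi x}{\pi x}$ has $\gamma=1$, so that
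$$-\log\Pp(N(T)\ge T+T^\beta)\asymp T^{\max(1,2\beta)}.$$
The Bessel covariance $J_0(\pi x)$ has $\gamma=\frac12$, and its transition occurs at $\beta=\frac14$.
\begin{remark}
The three regimes of $\Psi_\gamma$ are familiar from persistence probabilities \cite{DM,FFN}, where the origin of the spectrum plays the role of our edge.
\end{remark}

\subsection{Proof strategy}
Our starting point is the work of Kulikov \cite{Kul} on the eigenvalues $\lambda_n(T)$ of the time-frequency localization operator for two intervals whose lengths have product $T$. He proved that
$$-\log(1-\lambda_n(T))\asymp\frac{m}{\log(2T/m)},\qquad m=T-n>\log^2T.$$
In his argument a discrepancy of $m$ points is shared equally between the $J\asymp\log(2T/m)$ scales of the Whitney decomposition of the interval. On each scale Jensen's formula exchanges $r=m/J$ zeros for a factor $e^{O(r)}$ in the size of a band-limited function. We apply this exchange to a random function, so we have to find the probability of such a factor.

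For Theorem \ref{universal} we pass to an analytic function in the upper half-plane, which lets us treat (O) and (U) together. A Jensen-type formula on Whitney disks bounds $D(T)$ by a sum of doubling indices of this function over the $J$ scales. We then prove that doubling indices of an arbitrary stationary Gaussian process on different scales add up like independent sub-Gaussian variables. Each scale therefore contributes $e^{-cr^2}$, and $Jr^2=m^2/J$. On one scale we use the idea from \cite{FFJNN} of playing the least eigenvalue of a covariance matrix against its eigenvector. To combine the scales we tilt the Gaussian measure in a way that almost preserves stationarity.

The example for Theorem \ref{sharp} gains about $r$ zeros on every Whitney scale. If $\mu_{ac}\ne0$ is fixed, this is too expensive, because a factor $e^{-r}$ on an interval of length $L$ has probability $e^{-crL}$. The discrepancy then has to come from the shortest scales, which gives Theorem \ref{ac} by an argument in the spirit of Erd\H{o}s and Tur\'an \cite{ET}.

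Jensen's formula was applied to Gaussian zero counts before in \cite{BDFZ,FFP}. Our lower bounds force $F$ to imitate a chosen function, as was done in \cite{FFP} with a pure wave.

\subsection{Structure of the paper}
Section 2 collects Gaussian estimates and introduces the analytic function attached to $F$. Section 3 is devoted to doubling indices. Theorems \ref{universal}, \ref{ac}, \ref{edge} and \ref{sharp} are proved in Sections 4, 5, 6 and 7, respectively, and Section 8 lists some open questions. The parameter $T$ is always large. The constants $c,C>0$ may change from line to line. They are absolute in Sections 3, 4 and 7, and may depend on $\mu$ elsewhere.

\section{Gaussian estimates and the analytic signal}
\subsection{Gaussian estimates}
Let $Q\not\equiv0$ be the squared norm of a centred Gaussian vector in a Hilbert space. Then $Q=\sum\nu_k\xi_k^2$ with independent standard normal $\xi_k$. The number $\nu(Q)=\max\nu_k$ is subadditive in $Q$ and is at most $\E Q$. From $\E e^{Q/(4\nu(Q))}\le e^{\E Q/(2\nu(Q))}$ and $\E e^{-tQ}\le(1+2t\E Q)^{-1/2}$ we get
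\begin{equation}\label{quad}
\Pp(Q\ge t)\le e^{-t/(8\nu(Q))}\quad\text{for }t\ge4\E Q,\qquad\qquad\Pp(Q\le\eps^2\E Q)\le2\eps.
\end{equation}

We denote the Cameron--Martin space of $F$ by $H$. Translations act on it isometrically. If $\mu$ has density $w$, then a real function $f(x)=\int\phi(\lambda)e^{i\lambda x}d\lambda$ has $\|f\|_H^2=\int|\phi|^2/w$. For every symmetric set $\mathcal K$ the Cameron--Martin formula gives
\begin{equation}\label{CM}
\Pp(F-f\in\mathcal K)\ge e^{-\|f\|_H^2/2}\,\Pp(F\in\mathcal K).
\end{equation}

The Gaussian correlation inequality \cite{Roy} says that the centred Gaussian measure of an intersection of symmetric convex sets is at least the product of their measures. By Bulinskaya's lemma (see \cite{AW}), a process $F$ with $C^1$ paths almost surely has only simple real zeros, and a non-degenerate complex stationary Gaussian process with $C^1$ paths almost surely has no real zeros.

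\subsection{Reductions}\label{red}
It is enough to prove Theorems \ref{universal} and \ref{ac} for compactly supported $\mu$ in the slightly larger range
\begin{equation}\label{range}
\tfrac12\log^2T\le m\le T.
\end{equation}
Indeed, in the case (U) we can write $F=F_1''$, where $F_1$ has the spectral measure $\lambda^{-4}\mu$. By Rolle's theorem $F_1$ has at most $N(T)+2$ zeros in $[0,T]$. As $R\to\infty$, the parts of $F_1$ with spectrum in $[-R,R]$ converge to $F_1$ in $C^1[0,T]$ in probability. Since the zeros are simple, the zero counts converge as well. The constants that we obtain in Theorem \ref{ac} will not depend on $R$.

For Theorem \ref{universal} we can even assume that $\supp\mu$ is finite. To see this, approximate a compactly supported $\mu$ weakly by symmetric measures on finite subsets of its support. The processes converge in law in $C^1[0,T]$, hence so do their zero counts.

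\subsection{The analytic signal}
From now on $\mu$ is compactly supported, so $F$ is entire. Put
$$G(z)=e^{i\pi z}F(z)\ \text{ in the case (O)},\qquad G(z)=2e^{-i\pi z}F_+(z)\ \text{ in the case (U)},$$
where $F_+$ is the part of $F$ with positive frequencies. In both cases $G$ has only non-negative frequencies, and $|F|\le|G|$ and $\E|G|^2\le2\mu(\R)$ on $\R$. We write $z=x+iy$. The function $\E|G|^2$ is bounded for $y\ge-1$, so $|G|^2(1+|z|)^{-3}$ is almost surely integrable there. By subharmonicity,
\begin{equation}\label{growth}
|G(z)|=O((1+|z|)^2),\qquad y\ge0.
\end{equation}

Let $u=\log|G|$, let $z_k$ be the zeros of $G$ in the open upper half-plane, and let $\omega$ be the signed measure on $\R$ which is the weak limit of $\frac{u(x+iy)-u(x)}{\pi y}dx$ as $y\to0+$. Then
\begin{equation}\label{riesz}
\Delta\big[u(x+i|y|)\big]=2\pi\Big(\omega+\sum_k(\delta_{z_k}+\delta_{\bar z_k})\Big).
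\end{equation}

We call a continuous function $\chi$ an \emph{$h$-cutoff} if its superlevel sets are intervals and
$$1_{[0,T]}\le\chi\le1_{[-h,T+h]}\ \text{ in the case (O)},\qquad1_{[h,T-h]}\le\chi\le1_{[0,T]}\ \text{ in the case (U)}.$$
\begin{lemma}\label{cut}
For every $h$-cutoff $\chi$ we almost surely have $D(T)\le\int\chi\,d\omega+2h+1$.
\end{lemma}
\begin{proof}
In the case (O) the function $\log|F|$ is even in $y$. Hence $\omega$ is the counting measure of the real zeros of $F$ minus the Lebesgue measure, and the claim follows.

In the case (U) we have $F=\re(e^{i\pi x}G)$ and $G\ne0$ on $\R$. By the Cauchy--Riemann equations, the argument of $e^{i\pi x}G$ increases by $\pi(|I|-\omega(I))$ over an interval $I$. So $N(T)\ge|I|-\omega(I)-1$ for $I\subset[0,T]$. It remains to average this over $I=\{\chi>t\}$, $0<t<1$.
\end{proof}

In Sections 4 and 5 we take $h=m/4$ and fix a smooth $h$-cutoff with $|\chi'|\le C/h$ and $|\chi''|\le C/h^2$. We write $\chi'=b_0+b_T$, where $b_\tau$ is supported in $[\tau-h,\tau+h]$. We also put $\Pi(x+iy)=(P_y*\chi)(x)$, where $P_y(x)=\frac{y}{\pi(x^2+y^2)}$.

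\section{Doubling indices}
In this section $\supp\mu$ is finite, so $F$ is a standard Gaussian vector in the finite-dimensional space $H$. By a \emph{filtered copy} of $F$ we mean a process $g(x)=\Lambda(F(\cdot+x))$, where $\Lambda:H\to\Cm$ is a non-zero real-linear map. Almost surely it is a non-zero bounded exponential sum. For an interval $I$ let $2I$ be the concentric interval of twice the length, and put
$$\ind(g,I)=\log\frac{\int_{2I}|g|^2}{\int_I|g|^2}.$$
\begin{proposition}\label{doubling}
Let $g_1,\ldots,g_J$ be filtered copies of $F$ and let $I_1,\ldots,I_J$ be intervals with $|I_{j+1}|=2|I_j|$. Then for all $p\ge J^2$
$$\Big\|\sum_{j=1}^J\ind(g_j,I_j)\Big\|_{L^p(\Pp)}\le C\sqrt{pJ}.$$
\end{proposition}
We will work with the norms
$$\|g\|_{\kappa,a}^2=\kappa\int_\R|g(x)|^2e^{-2\kappa|x-a|}dx.$$
The next statement is a version of Tur\'an's lemma for approximate solutions of a linear recurrence.
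\begin{lemma}\label{turan}
Let $g$ be bounded and measurable, let $d\ge1$ and $\sum_{k=0}^d|c_k|^2=1$, and put $\mathcal Rg(x)=\sum_{k=0}^dc_kg(x+k/\kappa)$. Then, with an absolute constant $C_0$,
$$\|g\|_{\kappa/2,a}\le C_0^d\big(\|g\|_{\kappa,a}+\|\mathcal Rg\|_{\kappa/4,a}\big).$$
\end{lemma}
\begin{proof}
We may take $\kappa=1$ and $a=0$. Let $\zeta_k$ be the roots of $q(\zeta)=\sum c_k\zeta^{d-k}$. Since $\max_{|\zeta|=1}|q|\ge1$, on the circle $|\zeta|=t$ we have
$$|q(\zeta)|\ge\prod_k\frac{\big|t-|\zeta_k|\big|}{1+|\zeta_k|}.$$
The mean of the logarithm of each factor over $t\in[e^{-1/2},e^{-1/4}]$ is at least $-C$. So $|q|\ge C^{-d}$ on some circle with radius $t$ in this range.

For $x\in[0,1)$ multiply the series $\sum_{n\ge0}g(x+n)\zeta^n$ by $q(\zeta)$. The coefficient of $\zeta^{n+d}$ in the product is $\mathcal Rg(x+n)$, and each of the first $d$ coefficients has square at most $\sum_{n<d}|g(x+n)|^2$. Parseval's identity on our circle gives
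$$\sum_{n\ge0}|g(x+n)|^2e^{-n}\le C^{2d}\Big(d\sum_{0\le n<d}|g(x+n)|^2+\sum_{n\ge0}|\mathcal Rg(x+n)|^2e^{-n/2}\Big).$$
Integrating in $x$ and using $\int_0^d|g|^2\le e^{2d}\|g\|_{1,0}^2$, we get the required bound for the contribution of the positive half-line. For the negative one we apply this to $g(-x)$ with the coefficients in the reverse order. This replaces $\mathcal Rg(x)$ by $\mathcal Rg(-x-d)$, at the cost of a factor $e^{d/4}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{doubling}]
We will find absolute constants $C_1,\rho_0$ such that
\begin{equation}\label{tail}
\Pp\Big(\sum_j\ind(g_j,I_j)\ge C_1\rho J\Big)\le e^{-\rho^2J},\qquad\rho\ge\rho_0\sqrt J.
\end{equation}
In other words, the sum exceeds $C_1\sqrt{tJ}$ with probability at most $e^{-t}$ for $t\ge\rho_0^2J^2$. The proposition follows by integration.

\emph{Step 1: selecting separated scales.} Write $I_j=[a_j-L_j,a_j+L_j]$. All norms related to the index $j$ are centred at $a_j$, which we omit from the notation. Let $r_j$ be the least $r\in\{\rho,2\rho,4\rho,\ldots\}$ for which at least half of the integral $\|g_j\|^2_{r/L_j}$ comes from $I_j$. Then $\ind(g_j,I_j)\le4r_j+\log2\le5r_j$.

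If $r_j>\rho$, put $s_j=r_j/2$ and $\kappa_j=s_j/L_j$. More than half of $\|g_j\|_{\kappa_j}^2$ comes from the complement of $I_j$, so $\|g_j\|^2_{\kappa_j}\le4e^{-s_j}\|g_j\|^2_{\kappa_j/2}$. Hence one of the functions $f_j\in\{\re g_j,\im g_j\}$ satisfies
\begin{equation}\label{ratio}
\|f_j\|_{\kappa_j/2}\ge e^{s_j/3}\|f_j\|_{\kappa_j}>0.
\end{equation}

On the event in \eqref{tail} we have $\sum_{r_j>\rho}s_j\ge\frac12(C_1/5-1)\rho J$. All $\kappa_j$ lie in one geometric progression with ratio $2$. Among the indices with the same $\kappa_j$ we keep only the largest, which retains at least half of the sum. Then we split the progression into three progressions with ratio $8$ and keep the best of them. After renumbering, we have indices $i=1,\ldots,n$ with
\begin{equation}\label{select}
\kappa_{i+1}\ge8\kappa_i,\qquad s_i\ge\rho,\qquad\sum_is_i\ge C_2\rho J,\qquad C_2=\tfrac1{12}(C_1/5-1).
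\end{equation}
Let $t_i$ be the integer power of $2$ for which $t_i/2<\|f_i\|_{\kappa_i}\le t_i$.

\emph{Step 2: counting the possibilities.} For every filtered copy $f$ and every $\kappa$ we have $\E\|f\|_\kappa^2=\E|f(0)|^2$. By \eqref{quad}, the following holds outside an event of probability at most $e^{-\rho^5}$. For all $j$, all non-zero processes $f\in\{\re g_j,\im g_j\}$ and all $s\in\{\rho,2\rho,4\rho,\ldots\}$, both $\|f\|_{s/L_j}$ and $\|f\|_{s/(2L_j)}$ are within a factor $\exp(\rho^5+s/10)$ of $(\E f(0)^2)^{1/2}$.

Together with \eqref{ratio} this forces $s_i\le15\rho^5$ and leaves at most $C\rho^5$ values for each $t_i$. So there are at most $\rho^{6J}$ choices of the selected indices and of the data $f_i,s_i,t_i$. We fix one choice satisfying \eqref{select} and estimate the probability of the event
$$\mathcal E=\big\{\|f_i\|_{\kappa_i}\le t_i\ \text{ and }\ \|f_i\|_{\kappa_i/2}\ge\tfrac12e^{s_i/3}t_i\ \text{ for all }i\big\}.$$

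\emph{Step 3: tilting the measure.} Put $Q_i=\|f_i\|_{\kappa_i}^2/t_i^2$, which is a quadratic form on $H$. Let $\Pp_i$ be the probability measure proportional to $e^{-Q_1-\ldots-Q_i}\Pp$, with $\Pp_0=\Pp$, and let $Z_i=\E_{i-1}e^{-Q_i}\le1$. Since all $Q_i\le1$ on $\mathcal E$,
\begin{equation}\label{tilt}
\Pp(\mathcal E)\le e^iZ_1\cdots Z_i\,\Pp_i(\mathcal E),\qquad0\le i\le n.
\end{equation}

Fix $i$ and drop it from $f_i,a_i,\kappa_i,s_i,t_i$. The measure $\Pp_{i-1}$ is the standard Gaussian measure for the norm $(\|\cdot\|_H^2+2Q_1+\ldots+2Q_{i-1})^{1/2}$. By \eqref{select}, translation by $x$ changes this norm by a factor of at most $e^{\kappa|x|/8}$. By duality, the same is true for the $\Pp_{i-1}$-standard deviation of any linear functional of $F$.

Let $d=\lfloor\eps s\rfloor$, where the absolute constant $\eps$ is so small that $C_0^d\le e^{s/24}$ and $d+1\le s/12$. Let $\sigma^2$ be the least eigenvalue of the $\Pp_{i-1}$-covariance matrix of $(f(a+k/\kappa))_{k=0}^d$. We consider two cases.

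Suppose first that $\sigma\ge te^{s/6}$. We have
$$Q_i\ge t^{-2}e^{-2(d+1)}\int_0^1\sum_{k=0}^df\Big(a+\frac{k+\theta}{\kappa}\Big)^2d\theta.$$
For each $\theta$ the covariance matrix of the vector in this sum has all eigenvalues at least $\sigma^2/2$. Jensen's inequality in $\theta$ now gives
\begin{equation}\label{Z}
Z_i\le(e^{d+1}t/\sigma)^{d+1}\le e^{-\eps s^2/12}.
\end{equation}

Suppose now that $\sigma<te^{s/6}$. Define $\mathcal R$ as in Lemma \ref{turan}, with $(c_k)$ a unit eigenvector for $\sigma^2$. Then $\E_{i-1}(\mathcal Rf(a+x))^2\le\sigma^2e^{\kappa|x|/4}$, and therefore $\E_{i-1}\|\mathcal Rf\|_{\kappa/4}^2\le2t^2e^{s/3}$. On the other hand, on $\mathcal E$ the lemma gives
$$\|\mathcal Rf\|_{\kappa/4}\ge\tfrac12te^{s/3-s/24}-t\ge te^{s/4}.$$
So by \eqref{quad} we have $\Pp_{i-1}(\mathcal E)\le\exp(-e^{\rho/6}/16)$.

If the second case occurs for some $i$, we use \eqref{tilt} with $i-1$. Otherwise we use it with $n$ and multiply the bounds \eqref{Z}. Summing over all the choices, we see that the probability in \eqref{tail} is at most
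$$e^{-\rho^5}+\rho^{6J}e^J\left(e^{-\eps C_2\rho^2J/12}+\exp(-e^{\rho/6}/16)\right).$$
Since $J\le\rho^2$, this is less than $e^{-\rho^2J}$ when $C_1$ and $\rho_0$ are large enough.
\end{proof}

\section{Proof of Theorem \ref{universal}}
We assume that $\supp\mu$ is finite and that \eqref{range} holds. Put $J=\lceil\log_2(T/h)\rceil\asymp\log(2T/m)$. Our goal is the estimate
\begin{equation}\label{goal}
\Big\|\Big(\int\chi\,d\omega\Big)_+\Big\|_{L^p(\Pp)}\le C\sqrt{pJ},\qquad p\ge J^2.
\end{equation}
It implies the theorem. Indeed, if $D(T)\ge m$ then $\int\chi\,d\omega\ge m/4$ by Lemma \ref{cut}. Take $p=cm^2/J$ with a small $c$, which is at least $J^2$ by \eqref{range}. Markov's inequality then bounds the probability by $(4C\sqrt{pJ}/m)^p\le e^{-p}$.

The function $G$ is a finite exponential sum with non-negative frequencies. We divide it by its term of the lowest frequency. This can only increase $\omega$, and it multiplies $|G|$ by a function of $y$, so it does not change the doubling indices on horizontal lines. After the division $u$ and $\nabla u$ decay exponentially as $y\to\infty$, uniformly in $x$. They are also uniformly locally integrable, and the number of zeros in a unit square is bounded. These facts justify the integrations by parts below. Double integrals are taken over the upper half-plane unless stated otherwise.

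As the test function in Jensen's formula we use
$$\psi=\Pi-y\,\partial_y\Pi=\int_\R\frac{2y^3\chi(t)}{\pi((x-t)^2+y^2)^2}dt>0.$$
On the real line $\psi=\chi$ and $\partial_y\psi=0$, so the even extension of $\psi$ is $C^2$. From \eqref{riesz} we get
\begin{equation}\label{green}
\pi\int\chi\,d\omega+2\pi\sum_k\psi(z_k)=\iint u\,\Delta\psi.
\end{equation}
We have $\Delta\psi=2\partial_x^2\Pi=2P_y*(b_0'+b_T')$. Differentiating the Poisson kernel shows that $y^2|\Delta\psi|\le6\psi$. Moreover, $|P_y*b_\tau'|\le Ch^{-2}$ everywhere, and $|P_y*b_\tau'|\le Cy|z-\tau|^{-3}$ for $|z-\tau|\ge2h$. Hence $|\Delta\psi|\le CM$, where
$$M(z)=\min\Big(\frac{\psi(z)}{y^2},\ M_0(z)+M_0(z-T)\Big),\qquad M_0(z)=\frac{y+h}{(|z|+h)^3}.$$
The weight $M$ changes by at most a constant factor on the disk with centre $z$ and radius $y/2$.

Doubling indices control the $L^2$-norms of $G$, while \eqref{green} involves its logarithm. The next lemma shows that the sum over the complex zeros absorbs the difference. For a small $\delta>0$ put
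$$v(z)=\frac1{2\delta y}\int_{x-\delta y}^x\log\Big(\frac1{\delta y}\int_t^{t+\delta y}|G(s+iy)|^2ds\Big)dt,\qquad X(z)=\log\frac{\int_x^{x+\delta y}|G(s+iy)|^2ds}{\int_{x-\delta y}^x|G(s+iy)|^2ds},$$
so that $\partial_xv=X/(2\delta y)$.
\begin{lemma}\label{whitney}
For a small enough absolute constant $\delta$ we have
$$\pi\int\chi\,d\omega\le\iint v\,\Delta\psi+C\iint M|X|.$$
\end{lemma}
\begin{proof}
In this proof the constants do not depend on $\delta$. Let $S=\iint My|\partial_xu|<\infty$. The value $v(z)$ lies between the infimum and the supremum of $u$ on $[z-\delta y,z+\delta y]$. So $|u-v|(z)\le\int_{-\delta y}^{\delta y}|\partial_xu(z+t)|dt$, and
\begin{equation}\label{uv}
\iint M|u-v|\le C\delta S.
\end{equation}

Let $B$ be the Whitney disk with centre $x_0+iy_0$ and radius $y_0/4$. Let $\eta$ be a smooth radial probability density supported in $|z|\le y_0/4$ with $\|\nabla\eta\|_1\le C/y_0$. The function $E=\log|\cdot|-\eta*\log|\cdot|$ vanishes for $|z|\ge y_0/4$ and satisfies $|\nabla E|\le1/|z|$. On $B$ we have $u=u*\eta+\sum_{z_k\in2B}E(\cdot-z_k)$, hence
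$$\partial_xu=(\partial_xv)*\eta+(u-v)*\partial_x\eta+\sum_{z_k\in2B}\partial_xE(\cdot-z_k).$$
It follows that
$$y_0\iint_B|\partial_xu|\le y_0\iint_{2B}|\partial_xv|+C\iint_{2B}|u-v|+Cy_0^2\,\#\{k:z_k\in2B\}.$$
We multiply this by $M(x_0+iy_0)$ and sum over a covering of the half-plane by Whitney disks whose doubles have bounded overlap. Using \eqref{uv} and $y^2M\le\psi$, we obtain
$$S\le\frac C\delta\iint M|X|+C\delta S+C\sum_k\psi(z_k).$$
For small $\delta$ the middle term is absorbed by the left-hand side. Then \eqref{uv} gives
$$\iint(u-v)\Delta\psi\le C\iint M|X|+C\delta\sum_k\psi(z_k).$$
If $C\delta\le2\pi$, the lemma follows from \eqref{green}.
\end{proof}

We fix this $\delta$. In the integral of $v\Delta\psi$ we integrate by parts in $x$ for $y>h$. For $y<h$ we use that each $P_y*b_\tau'$ has mean zero. This gives
\begin{equation}\label{final}
\int\chi\,d\omega\le C\iint W|X|+C\sum_{\tau\in\{0,T\}}\iint_{y<h}M_0(z-\tau)|v(z)-v(\tau+iy)|,
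\end{equation}
where $W=M+1_{y>h}|\partial_x\Pi|/y$.

Up to a factor depending only on $y$, the function $|G(\cdot+iy)|$ is the modulus of a filtered copy $g_y$ of $F$. If $I'\subset2^nI$, then
$$\log\frac{\int_{I'}|g_y|^2}{\int_I|g_y|^2}\le\sum_{l=0}^{n-1}\ind(g_y,2^lI).$$
Thus $|X(z)|$ is at most a sum of four doubling indices, and $|v(z)-v(\tau+iy)|$ is at most an average of sums of $C\log(2+|x-\tau|/y)$ of them. Proposition \ref{doubling} for one interval gives
$$\|X(z)\|_{L^p(\Pp)}\le C\sqrt p,\qquad\|v(z)-v(\tau+iy)\|_{L^p(\Pp)}\le C\sqrt p\,\log\Big(2+\frac{|x-\tau|}y\Big).$$

By scaling, $\iint_{y<h}M_0\log(2+|x|/y)\le C$. We also have $\iint_{y>T}W\le C$, since $\int\psi\,dx\le2T$ and $\int|\partial_x\Pi|dx\le CT/y$. By Minkowski's inequality, the regions $y<h$ and $y>T$ contribute at most $C\sqrt p$ to the $L^p(\Pp)$-norm of the right-hand side of \eqref{final}.

For $h<y<T$ we have $W\le C(|z|^{-2}+|z-T|^{-2})$. The substitution $x=\tau+\xi y$ gives
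$$\iint_{h<y<T}\frac{|X(z)|}{|z-\tau|^2}\le\int_\R\int_h^{2h}\sum_{j=0}^{J-1}\big|X(\tau+2^jy(\xi+i))\big|\,\frac{dy}y\,\frac{d\xi}{1+\xi^2}.$$
The inner sum is bounded by four sums of the type considered in Proposition \ref{doubling}, so its norm is at most $C\sqrt{pJ}$. One more application of Minkowski's inequality proves \eqref{goal}.

\section{Proof of Theorem \ref{ac}}
Since $\mu_{ac}\ne0$, there is a non-zero symmetric measure $\mu_0\le\mu$ with a bounded compactly supported density. The constants in this section depend only on $\mu_0$ and on an upper bound for $\mu(\R)$, as was required in Section \ref{red}.

We will use a decoupling inequality which goes back to Klein, Landau and Shucker \cite{KLS}, in the form given by Chen, Dafnis and Paouris \cite[Theorem 1(i)]{CDP}. If the covariance matrix of a centred Gaussian vector $(Y_n)$ is at most $p$ times its diagonal part, then for non-negative measurable functions $\phi_n$
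\begin{equation}\label{dec}
\E\prod_n\phi_n(Y_n)\le\prod_n\big(\E\phi_n(Y_n)^p\big)^{1/p}.
\end{equation}
\begin{lemma}\label{neg}
There are $c,C>0$ such that for every integrable function $\alpha$ with $0\le\alpha\le c$
$$\E\exp\Big(\int_\R\alpha\log^-|F|\Big)\le\exp\Big(C\int_\R\alpha\Big).$$
\end{lemma}
\begin{proof}
Write $F=Y+Z$, where $Y$ and $Z$ are independent and $Y$ has the spectral measure $\mu_0$. The periodization of the density of $\mu_0$ is bounded. So \eqref{dec} applies, with a fixed $p$, to every finite part of the sequence $(Y(x+n))_{n\in\Z}$.

We have $\E\max(1,|Y(0)+t|^{-1/2})\le C$ uniformly in $t\in\R$. By H\"older's inequality, $\E\max(1,|Y(0)+t|^{-ap})\le C^{2ap}$ for $0\le a\le\frac1{2p}$. Conditioning on $Z$ and using \eqref{dec}, for $\alpha\le\frac1{2p}$ we get
$$\log\E\exp\Big(\sum_n\alpha(x+n)\log^-|F(x+n)|\Big)\le C\sum_n\alpha(x+n).$$
The functional $V\mapsto\log\E e^V$ is convex, so it remains to average over $x\in[0,1]$.
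\end{proof}

We prove a slightly stronger statement than Theorem \ref{ac}, because it will be needed in the next section. Let $n_0$ be the number of zeros of $G$ in the rectangle $\frac T3\le x\le\frac{2T}3$, $0<y\le2$.
\begin{proposition}\label{strong}
If $\mu$ is compactly supported, $\mu_{ac}\ne0$ and \eqref{range} holds, then $\Pp(D(T)+n_0\ge m)\le e^{-cm^2}$.
\end{proposition}
\begin{proof}
By \eqref{growth}, the function $G(z)/(z+i)^2$ is bounded in the upper half-plane. Therefore
$$u(z)\le(P_y*u)(x)+\sum_j\log\Big|\frac{z-z_j}{z-\bar z_j}\Big|,$$
where we sum only over the zeros in our rectangle. We subtract $u(x)$, integrate against $\chi(x)/y$ and let $y\to0$. With $k(x)=\partial_y\Pi(x+i0)$, this gives
$$\pi\int\chi\,d\omega+2\pi\sum_j\Pi(z_j)\le\int_\R ku.$$
In the rectangle $\Pi\ge\frac12$. So by Lemma \ref{cut}, on our event $\int|ku|\ge m/2$. Since $|F|\le|G|$, at least one of the inequalities
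\begin{equation}\label{alt}
\int_\R|k|\log^-|F|\ge\frac m4,\qquad\int_\R|k|\log^+|G|\ge\frac m4
\end{equation}
holds.

Up to a sign, $k$ is the Hilbert transform of $b_0+b_T$. Hence $|k(x)|\le C/(h+\min(|x|,|x-T|))$. For $|x|>4T$ we also have $k(x)=\frac1\pi\int\frac{\chi(t)dt}{(x-t)^2}\le CT/x^2$. Thus $\|k\|_\infty\le C/m$ and $\|k\|_1\le C\log T\le C\sqrt m$.

By Lemma \ref{neg} with $\alpha=cm|k|$, the first inequality in \eqref{alt} has probability at most $\exp(-cm(m/4-C\sqrt m))$. For the second one put $Q=\|k\|_1^{-1}\int|k||G|^2$, so that $\E Q\le2\mu(\R)$. By concavity, $\int|k|\log^+|G|\le\frac12\|k\|_1\log(1+Q)$. So the second inequality forces $Q\ge e^{c\sqrt m}-1\ge m^2$, which has probability at most $e^{-cm^2}$ by \eqref{quad}.
\end{proof}

\section{Proof of Theorem \ref{edge}}
\subsection{Upper bound}
By Theorem \ref{ac}, and since $m^2\le\Psi_\gamma(T)$ for $m\le\log^2T$, it is enough to show that $\Pp(D(T)\ge0)\le e^{-c\Psi_\gamma(T)}$.

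The process $G(\cdot+iy)$ has spectral density at most $C\lambda^{\gamma-1}e^{-2\lambda y}$, supported on a fixed bounded subset of $[0,\infty)$. Let $|I|\le2T$ and $Q_{I,y}=\int_I|G(x+iy)|^2dx$. Then
$$\nu(Q_{I,y})\le C\sup_\phi\int_0^C|\hat\phi(\lambda)|^2\lambda^{\gamma-1}e^{-2\lambda y}d\lambda,$$
where $\phi$ runs over the unit ball of $L^2(I)$. We apply Plancherel's theorem, and for $\gamma\le1$ we use the bound $|\hat\phi|^2\le CT$ on $[0,1/T]$. This gives
\begin{align}
\nu(Q_{I,y})&\le CT^{1-\gamma},&\E Q_{I,y}&\le CT&&\text{if }\gamma\le1,\label{top1}\\
\nu(Q_{I,y})&\le C(1+y)^{1-\gamma},&\E Q_{I,y}&\le CT(1+y)^{1-\gamma}&&\text{if }\gamma>1.\label{top2}
\end{align}

We start with the case $\gamma>1$, in which $D(T)\ge0$ forces $F$ to be small. Put $R=\sqrt T$. Let $I=[-R,T+R]$ in the case (O) and $I=[R,T-R]$ in the case (U). Then $\chi(t)=\frac1{2R}\int_I\log^+\frac R{|t-x|}dx$ is a $2R$-cutoff. By \eqref{riesz} and Jensen's formula, for almost all $x$
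$$\int\log^+\frac R{|t-x|}d\omega(t)\le\frac1\pi\int_0^\pi u(x+Re^{i\theta})d\theta-u(x).$$
We integrate over $I$ and use Lemma \ref{cut} and the concavity of the logarithm. If $D(T)\ge0$, we get
$$\frac1{|I|}\int_I\log|F|\le\frac12\log Q+C,\qquad\text{where}\quad Q=\frac1{\pi|I|}\int_0^\pi\int_I|G(x+Re^{i\theta})|^2dx\,d\theta.$$
By \eqref{top2} there is $\eps=\eps(\gamma)>0$ with $\E Q\le T^{-3\eps}$ and $\nu(Q)\le T^{-1-3\eps}$. So $\Pp(Q\ge T^{-2\eps})\le\exp(-T^{1+\eps}/8)$. If $Q<T^{-2\eps}$, then $\int_I\log^-|F|\ge\frac\eps2T\log T$. By Lemma \ref{neg} with $\alpha=c1_I$, this has probability at most $e^{-cT\log T}$.

Now let $\gamma\le1$. We will show that unless $F$ is large, $G$ has many non-real zeros. Take a real Schwartz function $f\not\equiv0$ whose spectrum is a compact set on which $w$ is bounded from below. Let $g$ be obtained from $f$ in the same way as $G$ from $F$. Imposing two linear conditions on $f$, we may assume that $g(i)=0$. Choose a closed disk $B$ centred at $i$, of radius at most $\frac12$, with $|g|\ge c_1>0$ on $\partial B$. The translate $f(\cdot-n)$, $n\in\Z$, corresponds to $g_n=(-1)^ng(\cdot-n)$. Fix an integer $K\ge2$ for which $\sum_{n\in K\Z\setminus\{0\}}\sup_B|g_n|\le c_1/6$, and let $\mathcal N=K\Z\cap[\frac T3+1,\frac{2T}3-1]$.

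Multiplying $f$ and $c_1$ by a small constant, we can ensure that $\|\sum a_nf(\cdot-n)\|_H^2\le\sum a_n^2$ for all real sequences $(a_n)$. Then $F$ can be realized as
$$F=\sum_{n\in\mathcal N}\xi_nf(\cdot-n)+Z,$$
where the $\xi_n$ are independent standard normal variables and $Z$ is a Gaussian process independent of them.

Let $R$ be large, and let $\mathcal A$ be the $\sigma$-algebra generated by $Z$ and all $\xi_n1_{|\xi_n|>2R}$. The function $G_*=G-\sum\xi_n1_{|\xi_n|\le2R}\,g_n$ is $\mathcal A$-measurable. Call $n\in\mathcal N$ good if $|\xi_n|\le2R$ and $\sup_{n+B}|G_*|\le c_1R/3$. If $n$ is good and $|\xi_n|\ge R$, then on $n+\partial B$
$$|G-\xi_ng_n|\le\tfrac23c_1R<|\xi_ng_n|.$$
By Rouch\'e's theorem, $G$ then has a zero in $n+B$.

Put $Q=\sum\xi_n^2+\int_0^2Q_{[0,T],y}\,dy$. By the subharmonicity of $|G|^2$ and the rapid decay of $g$, we have $\sum_n\sup_{n+B}|G_*|^2\le CQ$. So at most $CQ/R^2$ indices are not good. By \eqref{top1} and \eqref{quad}, at least half of the indices are good outside an event of probability $\exp(-cR^2T^\gamma)$.

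Conditionally on $\mathcal A$, the events $|\xi_n|\ge R$ for good $n$ are independent and have probabilities at least $e^{-R^2}$. If half of the indices are good, Chernoff's bound gives $n_0\ge m_0:=cTe^{-R^2}$ with conditional probability at least $1-e^{-cm_0}$. Using Proposition \ref{strong}, we conclude that
$$\Pp(D(T)\ge0)\le e^{-cR^2T^\gamma}+e^{-cm_0}+e^{-cm_0^2}.$$
For $\gamma=1$ we let $R$ be a large constant. For $\gamma<1$ we take $R^2=\frac{1-\gamma}2\log T$, so that $m_0=cT^{(1+\gamma)/2}$. In both cases $m_0$ satisfies \eqref{range} and we get the required bound.

\subsection{Two lemmas for the lower bounds}
In the symbol $\mp$ the upper sign refers to the case (O) and the lower one to the case (U). We write $\Delta\arg g$ for the increment of the argument of $g$ over $[0,T]$.
\begin{lemma}\label{imitate}
Let $g\in C^1[0,T]$ have no zeros and satisfy $|g'|\le|g|$, and put $f=\re(e^{\mp i\pi x}g)$. If $|F-f|+|F'-f'|\le|g|/10$ on $[0,T]$, then $D(T)\ge-\frac1\pi\Delta\arg g-2$.
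\end{lemma}
\begin{proof}
We have $F/|g|=\cos\theta+\eta$, where $\theta=\pi x\mp\arg g$, $\theta'\ge2$ and $|\eta|,|\eta'|\le\frac1{10}$. At every zero of this function its derivative is non-zero and has the sign of $-\sin\theta$. So there is exactly one zero between two consecutive points with $\theta\in\pi\Z$, and at most one in each of the two end pieces. Hence $N(T)$ differs from $T\mp\frac1\pi\Delta\arg g$ by at most $2$.
\end{proof}
\begin{lemma}\label{taylor}
Let $\Gamma$ be a real or complex centred stationary Gaussian process with spectrum in $[-A,A]$ and $\E|\Gamma(0)|^2\le1$. Then for $s\ge1$, with an absolute constant $C$,
$$\Pp\big(|\Gamma^{(k)}(0)|\le e^{-s}(2A)^k\text{ for all }k\ge0\big)\ge e^{-Cs^2}.$$
\end{lemma}
\begin{proof}
We have $\E|\Gamma^{(k)}(0)|^2\le A^{2k}$. By the correlation inequality, the probability is at least $\prod_k\Pp(|\xi|\le e^{-s}2^{k-1})^2$ with a standard normal $\xi$. Each factor with $k\le2s$ is at least $ce^{-2s}$, and the product of the others is at least $c$.
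\end{proof}
We split an interval $I$ into pieces of length at most $s$, apply this lemma with $Cs$ in place of $s$ on each piece, and sum the Taylor series. With the correlation inequality this gives
\begin{equation}\label{ball}
\Pp\big(|F|+|F'|\le e^{-s}\text{ on }I\big)\ge e^{-Cs(s+|I|)},\qquad s\ge1.
\end{equation}

\subsection{Lower bound}
By \eqref{priya} in the case (O), and by Theorem \ref{gap} and the simplicity of zeros in the case (U), we have $\Pp(D(T)\ge T)\ge e^{-CT^2}$. So we may assume that $m\le c_0T$ for a small $c_0$. We will construct a function whose argument drops by $\pi m$ near the left endpoint.

Consider
$$\sigma(x)=\int_0^1(1-\lambda)^2e^{i\lambda x}d\lambda=\frac{2(x-\sin x)}{x^3}+i\,\frac{x^2-2+2\cos x}{x^3}.$$
We have $\re\sigma\asymp(1+x^2)^{-1}$ and $|\sigma|+|\sigma'|\le C(1+|x|)^{-1}$, and $\im\sigma$ has the sign of $x$. So for a small fixed $\eps>0$ the function $q=1-\eps\sigma$ satisfies $\re q\ge\frac12$ and $e^{-C/(1+x^2)}\le|q|\le1$, and $\arg q$ has the sign of $-x$. Let also $\phi(x)=2\int_{1/2}^1e^{i\lambda x}d\lambda$, so that $\re\phi\ge\frac12$ on $[0,1]$. We put
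$$g(x)=q\Big(\frac x{Kk}-1\Big)^k\phi\Big(\frac xT\Big),\qquad k=\Big\lceil\frac{\pi(m+3)}{\arg q(-1)}\Big\rceil,\qquad f=\re(e^{\mp i\pi x}g).$$

The spectrum of $g$ lies in $[\frac1{2T},\frac1T+\frac1K]$. We fix $K$ so large that $|g'|\le|g|$ on $[0,T]$ and that the lower bound for $w$ holds on the spectrum of $f$. If $c_0$ is small, then $Kk\le T$, so $\Delta\arg g\le-k\arg q(-1)+\pi\le-\pi(m+2)$. By Lemma \ref{imitate} and \eqref{CM}, for every $a>0$
\begin{equation}\label{low}
\Pp(D(T)\ge m)\ge e^{-a^2\|f\|_H^2/2}\,\Pp\big(|F|+|F'|\le a|g|/10\text{ on }[0,T]\big).
\end{equation}
We take $a=T^{(1-\gamma)/2}$ if $\gamma\ge1$, and $a=C\sqrt{\log T}$ with a large $C$ if $\gamma<1$.

Let us estimate the first factor. We have $\|f\|_H^2\le C\int|\hat g|^2\lambda^{1-\gamma}d\lambda$. For $\gamma\ge1$ this is at most $CT^{\gamma-1}\|g\|_2^2\le CT^\gamma$. For $\gamma<1$ we write $g=\phi(\cdot/T)+g_1$. The first term contributes at most $CT^\gamma$. Since $|q^k-1|\le\min(2,Ck/|x|)$ and $|q|\le1$, we have $\|g_1\|_2\le Ck$ and $\|g_1'\|_2\le C\sqrt k$. By H\"older's inequality $g_1$ contributes at most
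$$C\|g_1\|_2^{1+\gamma}\|g_1'\|_2^{1-\gamma}\le Ck^{(3+\gamma)/2}.$$
This exponent is less than $2$, so $k^{(3+\gamma)/2}\log T\le C(k^2+T^\gamma)$. In all cases $a^2\|f\|_H^2\le C(k^2+\Psi_\gamma(T))$.

For the second factor, note that $|g|\ge\frac12e^{-V}$ on $[0,T]$, where $V(x)=C_1k^3/(k^2+x^2)$. Put $b=a/100$ and $s_j=8C_1k4^{-j}$, and impose the conditions
$$|F|+|F'|\le\min(b,b^2)\ \text{ on }[0,T],\qquad|F|+|F'|\le e^{-s_j}\ \text{ on }[0,2^jk]$$
for all $j\ge0$ with $s_j\ge1$. Where $V\le1$, the first condition implies $|F|+|F'|\le a|g|/10$. Where $V>1$, we have $|F|+|F'|\le\min(b^2,e^{-2V})\le be^{-V}$, which is also enough.

For $\gamma\ge1$ the first condition has probability at least $e^{-C\Psi_\gamma(T)}$ by \eqref{ball}. For $\gamma<1$ it has probability at least $\frac12$, by a union bound over unit intervals. The remaining conditions hold together with probability at least $\exp(-C\sum_js_j(s_j+2^jk))\ge e^{-Ck^2}$. Since $k\le C(m+1)$, the correlation inequality and \eqref{low} finish the proof.

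\section{Proof of Theorem \ref{sharp}}
Let $c_0$ be a small absolute constant. For $m\ge c_0T$ we can use any fixed process from Theorem \ref{edge}, so we assume that $m\le c_0T$. Put
$$r=\Big\lceil\frac{10m}{\log(T/m)}\Big\rceil,\qquad h=Kr,$$
where the large constant $K$ is chosen before $c_0$. Then $\log T\le r\le m$, $h\le T/2$ and $\log(T/r)\le2\log(T/m)$. It is enough to find a process for which $\Pp(D(T)\ge m)\ge\exp(-Cr^2\log(T/r))$.

We will imitate the function
$$g(z)=\zeta^{(1-i)r}\Big(\frac{iT}{z+iT}\Big)^2,\qquad\zeta=\frac{z+ih}{z+iT},$$
where we take the principal branch. It is analytic outside the segment $[-iT,-ih]$. Its argument is $-r\log|\zeta|+O(r)$, so it turns by the same amount, of order $r$, on each dyadic scale between $h$ and $T$. For large $K$ and small $c_0$, on $[0,T]$ we have
\begin{equation}\label{spiral}
|g'|\le|g|,\qquad|g(x)|\ge C^{-r}\Big(\frac{x+h}T\Big)^r,\qquad-\frac1\pi\Delta\arg g\ge\frac r\pi\log\frac Th-Cr\ge m+2.
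\end{equation}

Since $g$ is analytic and $O(|z|^{-2})$ in the upper half-plane, $g(x)=\int_0^\infty\phi(\lambda)e^{i\lambda x}d\lambda$. In the integral $\phi(\lambda)=\frac1{2\pi}\int g(z)e^{-i\lambda z}dz$ we move the contour to the rays $z=-ih+t(\pm1-i)$, $t>0$. On them $|z+iT|\ge c(T+t)$ and $|e^{-i\lambda z}|\le e^{-\lambda t}$. Therefore
\begin{equation}\label{fourier}
|\phi(\lambda)|\le C^r\int_0^\infty\frac{t^rT^2e^{-\lambda t}}{(T+t)^{r+2}}dt\le C^rT\min\Big(1,\frac r{\lambda T}\Big)^{r+1}.
\end{equation}
The constants in \eqref{spiral} and \eqref{fourier} do not depend on $K$.

Now we define the process. Let $\lambda_j=2^jr/T$ for $0\le j\le J$, where $\frac12<\lambda_J\le1$. Note that $J\le\log_2(T/r)\le2r$. Let $\Gamma_j$ be independent circularly symmetric complex stationary Gaussian processes whose spectral measure is the Lebesgue measure on $[0,1]$. Put
$$\Gamma(x)=\sum_{j=0}^J2^{-jr}\Gamma_j(\lambda_jx),\qquad F=\re(e^{\mp i\pi x}\Gamma).$$
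The process $F$ is stationary and satisfies (O) or (U), according to the sign. On its side of the edge, within distance $\lambda_j$ from it, the spectral density is at least $4^{-jr}/(4\lambda_j)$.

Let $f=\re(e^{\mp i\pi x}g)$, and let $f_1$ be defined in the same way from $\int_0^{\lambda_J}\phi(\lambda)e^{i\lambda x}d\lambda$. By \eqref{fourier},
$$\|f_1\|_H^2\le C^r\sum_{j=0}^JT^24^{-j(r+1)}4^{jr}\lambda_j^2=C^r(J+1)r^2,\qquad|f-f_1|+|f'-f_1'|\le C^r\Big(\frac rT\Big)^r.$$
By \eqref{spiral}, we can fix $K$ so that the last quantity is at most $|g|/20$ on $[0,T]$. Put $a=1/\|f_1\|_H\ge C^{-r}$. Lemma \ref{imitate} for $ag$ and \eqref{CM} for $af_1$ give
$$\Pp(D(T)\ge m)\ge e^{-1/2}\,\Pp\big(|F|+|F'|\le a|g|/20\text{ on }[0,T]\big).$$
Let $\eps=e^{-C_1r}$ with a large $C_1$. By \eqref{spiral} and Cauchy's estimate, the last event holds as soon as
\begin{equation}\label{small}
|\Gamma(z)|\le(J+2)\,\eps\Big(\frac{|z|+r}T\Big)^r\qquad\text{for }|\im z|\le1.
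\end{equation}

Let $\mathcal T$ denote the Taylor polynomial of degree $r-1$ at the origin. We claim that for each $j$, with probability at least $e^{-Cr^2}$,
\begin{equation}\label{rem}
|\Gamma_j(z)-\mathcal T\Gamma_j(z)|\le\eps(|z|/r)^r\qquad\text{for }|\im z|\le1.
\end{equation}
The argument for \eqref{growth} shows that $|\Gamma_j(z)|\le C(1+|z|)^2$ in this strip with probability at least $\frac12$. This bound is at most $\frac\eps2(|z|/r)^r$ for $|z|\ge C_2r$ if $C_2$ is large. By Lemma \ref{taylor} and the correlation inequality, at the cost of a factor $e^{-Cr^2}$ we may also require $|\Gamma_j^{(k)}(0)|\le e^{-C_3r}2^k$ for all $k$. Then
\begin{align*}
|\mathcal T\Gamma_j(z)|&\le e^{-C_3r}e^{2r}(|z|/r)^r&&\text{for }|z|\ge C_2r,\\
|\Gamma_j(z)-\mathcal T\Gamma_j(z)|&\le e^{-C_3r}e^{2C_2r}(2|z|)^r/r!&&\text{for }|z|\le C_2r.
\end{align*}
For a large $C_3$ this proves the claim.

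If \eqref{rem} holds for all $j$, then $|\Gamma-\mathcal T\Gamma|\le(J+1)\eps(|z|/T)^r$ in the strip. To control $\mathcal T\Gamma$ we impose the $r$ conditions
$$|\Gamma^{(k)}(0)|\le\eps e^{-r}(r/T)^r,\qquad0\le k<r.$$
They imply $|\mathcal T\Gamma(z)|\le\eps((|z|+r)/T)^r$. Since $\E|\Gamma^{(k)}(0)|^2\le2$, each of them has probability at least $\exp(-Cr\log(T/r))$. By the correlation inequality, \eqref{small} holds with probability at least
$$\exp\big(-C(J+1)r^2-Cr^2\log(T/r)\big)\ge\exp(-Cr^2\log(T/r)),$$
which is what we needed.

\section{Concluding remarks}
All our results give the logarithm of the probability only up to a constant factor. Already for the sinc kernel we do not know whether
$$-\frac1{m^2}\log\Pp(N(T)\ge T+m)$$
has a limit when $m/\sqrt T\to\infty$ and $m/T\to0$. The proofs suggest that it does, and that the limit is given by an extremal problem of potential theory near an endpoint of the interval.

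Theorem \ref{edge} needs power behaviour of the density at the edge. For an individual measure with a more irregular edge, such as an isolated atom, the upper bounds of Theorems \ref{universal} and \ref{ac} still apply, but we do not determine the true order of the probability.

Finally, the restriction $m\ge\log^2T$ in Theorem \ref{universal} comes from the count of configurations in Proposition \ref{doubling}. If that proposition holds for all $p\ge1$, then the argument of Section 4 extends to $m$ as small as $C\sqrt{\log T}$.

\end{document}
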